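\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Approximately inner flip: a short proof]{A short proof of the K-theoretic characterization of approximately inner flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
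A short proof is given of Tikuisis's description of the classifiable C*-algebras with approximately inner flip, as corrected by Enders, Schemaitat and Tikuisis.
It needs no information about the action of the flip on the K\"unneth sequence.
The same argument decides when the tensor square has approximately inner flip.
\end{abstract}

\maketitle

\section{Introduction}

Effros and Rosenberg \cite{ER} asked which C*-algebras $A$ have the property that the automorphism $a\otimes b\mapsto b\otimes a$ of $A\otimes A$ is approximately inner.
They proved that such an algebra is simple and nuclear with at most one trace, and they settled the AF case.
Tikuisis \cite{Tik} took up the question for classifiable C*-algebras, and found examples with torsion in K-theory.

The main theorem of that paper, \cite[Theorem 2.2]{Tik}, is not correct as first stated: it overlooks a sign, and it wrongly requires a supernatural number to be of infinite type.
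Enders, Schemaitat and Tikuisis repaired it in \cite[Theorem 1.3]{EST}.
The correct answer is that the pair $(K_0(A),K_1(A))$ must be
\begin{enumerate}
\item $(0,\Q_m/\Z)$; or
\item $(\Q_n,\Q_m/\Z)$, where $m$ divides $n$,
\end{enumerate}
for supernatural numbers $m,n$ with $m$ of infinite type (notation is explained in Section \ref{sec:Notation}).
This article gives a new proof of the corrected theorem in full.
It also treats the condition that $A\otimes A$ has approximately inner flip, which is strictly weaker and had to be dropped from the corrected statement.
That condition corresponds to the same list of groups with the grading forgotten.

The existing proof rests on a formula for the action of the flip on both ends of the K\"unneth sequence (\cite[Lemma 4.1]{Tik}, corrected in \cite[Lemma 1.4]{EST}).
To obtain it, \cite{EST} constructs a new kind of geometric resolution, rederives the K\"unneth theorem from it, and compares the boundary maps of a double complex with the symmetry of $\Tor$.
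One must then compute that symmetry on Pr\"ufer groups.

None of these steps is needed here.
We use the K\"unneth theorem only to compute groups, and never refer to its maps or their naturality.
Instead we split $A$, up to KK-equivalence, as a direct sum.
The flip exchanges the mixed terms of the square of a direct sum, so these terms must have zero K-theory; this determines the ungraded group.
The remaining terms are squares of UHF algebras, of mapping cones of inclusions $\C\to M_m$, and of their suspensions.
For the mapping cone, two identities between $*$-homomorphisms on its third tensor power show that the flip is KK-trivial.
Suspension changes the sign, and this determines the grading.
The passage from KK-theory back to C*-algebras uses the same classification theorems as \cite{Tik}, which we quote.

Several ideas are borrowed.
Lemma \ref{lem:Summands} is a form of \cite[Lemma 6.2]{Tik}, with a different proof.
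Bounding the rank by tensoring with a UHF algebra, and excluding cyclic summands by squaring, also come from \cite[Section 6]{Tik}.
The sign is the one observed in \cite[Example 1.1]{EST}.
Izumi \cite[Theorem 2.1]{Izumi} proved an equivariant strengthening of Lemma \ref{lem:KKflip} (i) for nuclear algebras.
Kranz and Nishikawa \cite{KN}, building on \cite{EST}, study the flip equivariantly by splitting into a UHF part and a torsion part and reducing to the UHF case; we claim no novelty for the models themselves.
Finally, the proof of Lemma \ref{lem:Cone} is an instance of the principle that a tensor idempotent has trivial symmetry, familiar from tensor triangular geometry \cite{BF}.

Section \ref{sec:Family} recalls the model algebras and the classification results, and states the main result, Theorem \ref{thm:Main}.
Section \ref{sec:Flip} computes the KK-class of the flip on the building blocks.
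Sufficiency is proved in Section \ref{sec:Suff}.
Section \ref{sec:Nec} proves necessity and completes the argument.

\subsection{Notation}
\label{sec:Notation}

Tensor products of C*-algebras are minimal, and traces are tracial states.
Put $S:=C_0((0,1))$, $SA:=S\otimes A$ and $K_*(A):=K_0(A)\oplus K_1(A)$.
The flip on $A\otimes A$ is denoted by $\sigma_A$, and its class in the ring $KK(A\otimes A,A\otimes A)$ by $[\sigma_A]$.
A separable unital C*-algebra $A$ has \textbf{approximately inner flip} if $\sigma_A$ is the point-norm limit of $\mathrm{Ad}\,u_k$ for a sequence of unitaries $u_k\in A\otimes A$.
It has \textbf{asymptotically inner flip} if a continuous path $(u_t)_{t\geq0}$ can be used in place of the sequence.
Both properties pass to tensor products and hold for matrix algebras, and the first holds for UHF algebras.
Either one forces $\sigma_A$ to act trivially on K-theory.

A supernatural number $n=\prod_p p^{k_p}$ is of \textbf{infinite type} if every $k_p$ is $0$ or $\infty$; this includes $n=1$.
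Let $\Q_n$ be the group of rationals whose denominators divide $n$, and let $M_n$ be the matrix or UHF algebra with $(K_0(M_n),[1])=(\Q_n,1)$.
Every subgroup of $\Q$ containing $1$ is some $\Q_n$, and $\Q_n\otimes\Q_n\cong\Q_{n^2}$.
If $m$ is of infinite type then $\Q_m/\Z$ is the direct sum, over the primes $p$ dividing $m$, of the Pr\"ufer groups $\Z(p^\infty):=\Q_{p^\infty}/\Z$.

Call an abelian group \textbf{admissible} if it is isomorphic to $R\oplus\Q_m/\Z$, where $m$ is of infinite type and either $R=0$, or $R=\Q_n$ with $m\mid n$.
Suppose that $K_*(A)$ is admissible.
Each $\Z(p^\infty)$ is indecomposable and so lies in a single degree, as does the torsion-free quotient $R$.
The torsion subgroup in each degree is divisible, hence a summand.
Therefore
\begin{equation}
\label{eq:Grading}
K_i(A)\cong R\oplus\Q_{m_i}/\Z,\qquad K_{1-i}(A)\cong\Q_{m_{1-i}}/\Z
\end{equation}
for some $i\in\{0,1\}$ and coprime $m_0,m_1$ of infinite type with $m_0m_1=m$.
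We take $i=0$ when $R=0$.
Say that the admissible group $K_*(A)$ is \textbf{well graded} if $i=0$ and $m_0=1$, that is, if $K_0(A)\cong R$ and $K_1(A)\cong\Q_m/\Z$.

Let $\cN$ be the class of separable nuclear C*-algebras satisfying the UCT.
It is closed under tensor products and extensions.
Write $\sim$ for KK-equivalence.
We use the following standard facts about $A,B\in\cN$ (\cite{Sch,RS}; see \cite[Sections 23.1 and 23.10]{Bla}).
\begin{itemize}
\item[(K1)] There is an exact sequence
\[ 0\to K_*(A)\otimes K_*(B)\to K_*(A\otimes B)\to\Tor(K_*(A),K_*(B))\to0, \]
whose first map is even and whose second is odd.
\item[(K2)] If $K_*(A)\cong K_*(B)$ as graded groups then $A\sim B$, and a $*$-homomorphism $A\to B$ inducing such an isomorphism is a KK-equivalence.
Every countable graded group is the K-theory of an algebra in $\cN$.
Hence if $K_*(A)$ is a finite direct sum of graded groups $G_j$, then $A\sim\bigoplus_jA_j$ with $A_j\in\cN$ and $K_*(A_j)\cong G_j$.
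\item[(K3)] If $K_*(A)$ is concentrated in one degree, then an element of $KK(A,A)$ is determined by its action on $K_*(A)$, since the Ext term in the UCT vanishes.
\end{itemize}

\section{The model algebras and the main theorem}
\label{sec:Family}

Let $\cC$ consist of the simple unital algebras in $\cN$ that are of one of three types:
\begin{itemize}
\item[(a)] matrix algebras;
\item[(b)] Kirchberg algebras;
\item[(c)] $\cZ$-stable quasidiagonal algebras with a unique trace.
\end{itemize}
Each type is closed under tensor squares.
We quote four results from classification theory.
\begin{itemize}
\item[(C1)] Let $A\in\cN$ be simple and unital, with strict comparison and at most one trace.
If $A$ is infinite or quasidiagonal, then $A\in\cC$.
Indeed, in the first case $A$ has no trace, so strict comparison makes it purely infinite.
In the second it has a trace, and is a matrix algebra or is $\cZ$-stable by \cite[Theorem 1.1]{MS1}.
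\item[(C2)] Algebras of type (b) with isomorphic graded K-groups are stably isomorphic, and an automorphism of such an algebra with KK-class $1$ is asymptotically inner (Kirchberg and Phillips; see \cite{Phi} and \cite[Chapter 8]{Ror}).
\item[(C3)] Algebras of type (c) are classified up to isomorphism by $(K_0,K_0^+,[1],K_1)$ \cite[Corollary 6.2]{MS2}.
They have strict comparison \cite{RorZ}, so $K_0^+$ consists of $0$ and the elements of strictly positive trace.
\item[(C4)] Let $B$ be a simple unital AH algebra of tracial rank zero, with a unique trace and with $K_1(B)$ a torsion group.
Then an automorphism of $B$ with KK-class $1$ is asymptotically inner.
This is a case of \cite[Theorem 10.7]{Lin2}, whose other two hypotheses are automatic here: the trace must be preserved, and a certain homomorphism $K_1(B)\to\mathbb R$ (the rotation map) must vanish.
\end{itemize}

Let $m_0,m_1$ be coprime supernatural numbers of infinite type.
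Following \cite{Tik}, let $\cF_{m_0,m_1}$ denote the algebra of type (b) with $K_j=\Q_{m_j}/\Z$ and $[1]=0$, and $\cO^\infty$ the one with $K_0=0$ and $K_1=\Z$.
For any supernatural number $n$ divisible by $m_0m_1$, let $\cE_{n,m_0,m_1}$ denote the algebra of type (c) with
\[ K_0=\Q_n\oplus\Q_{m_0}/\Z,\qquad [1]=(1,0),\qquad K_1=\Q_{m_1}/\Z. \]
Its trace necessarily induces the first coordinate projection on $K_0$, so this algebra is unique by (C3).

\begin{remark}
\label{rmk:Models}
For the existence of the Kirchberg algebras, see \cite[Section 4.3]{Ror}.
If $n$ is finite then $m_0=m_1=1$, and $\cE_{n,1,1}=M_n\otimes\cZ$.
If $n$ is infinite, the ordered $K_0$-group above is a simple weakly unperforated Riesz group.
Then $\cE_{n,m_0,m_1}$ is realized as a simple AH algebra of real rank zero by \cite[Theorem 4.18]{EG}, and it has tracial rank zero by \cite[Theorem 2.1]{Lin1}.
\end{remark}

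We can now state the result.

\begin{thm}
\label{thm:Main}
Let $A$ be a separable unital C*-algebra which satisfies the UCT, has strict comparison, and is infinite or quasidiagonal.
Then conditions \emph{(i)--(iv)} are equivalent to each other:
\begin{itemize}
\item[(i)] $A$ has approximately inner flip;
\item[(ii)] $A$ has asymptotically inner flip;
\item[(iii)] $A$ is simple and nuclear with at most one trace, and $(K_0(A),K_1(A))$ is isomorphic to $(0,\Q_m/\Z)$ or $(\Q_n,\Q_m/\Z)$;
\item[(iv)] $A$ is stably isomorphic to $\C$, $\cE_{n,1,m}$, $\cE_{n,1,m}\otimes\cO_\infty$ or $\cF_{1,m}$.
\end{itemize}
Likewise, conditions \emph{(i$'$)--(iv$'$)} are equivalent to each other:
\begin{itemize}
\item[(i$'$)] $A\otimes A$ has approximately inner flip;
\item[(ii$'$)] $A\otimes A$ has asymptotically inner flip;
\item[(iii$'$)] $A$ is simple and nuclear with at most one trace, and the ungraded group $K_*(A)$ is isomorphic to $\Q_m/\Z$ or $\Q_n\oplus\Q_m/\Z$;
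\item[(iv$'$)] $A$ is stably isomorphic to $\C$, $\cE_{n,m_0,m_1}$, $\cE_{n,m_0,m_1}\otimes\cO_\infty$, $\cE_{n,m_0,m_1}\otimes\cO^\infty$ or $\cF_{m_0,m_1}$.
\end{itemize}
Here $m,m_0,m_1$ are supernatural numbers of infinite type, with $m_0,m_1$ coprime, and $n$ is a supernatural number divisible by $m$, respectively by $m_0m_1$.
\end{thm}

\begin{remark}
The first half is \cite[Theorem 1.3]{EST}.
The original statement \cite[Theorem 2.2]{Tik} asserted the equivalence of (i), (ii), (i$'$), (iii$'$) and (iv$'$), with $n$ of infinite type.
As noted in \cite{EST}, $\cO^\infty$ satisfies (i$'$) but not (i), and $\bigotimes_pM_p$ shows that $n$ cannot be restricted in this way.
Theorem \ref{thm:Main} thus decides each of the five original conditions.
\end{remark}

The lists of algebras are read off from the lists of groups as follows.

\begin{lemma}
\label{lem:Models}
Let $A\in\cC$ have admissible K-theory, written as in \eqref{eq:Grading}.
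If $A$ is of type \emph{(b)}, then it is stably isomorphic to $\cF_{m_0,m_1}$ when $R=0$, and otherwise to $\cE_{n,m_0,m_1}\otimes\cO_\infty$ or $\cE_{n,m_1,m_0}\otimes\cO^\infty$, according as $i=0$ or $i=1$.
If $A$ is of type \emph{(c)}, then $A\cong\cE_{n',m_0,m_1}$ for some $n'$ with $\Q_{n'}\cong R$.
\end{lemma}

\begin{proof}
The first claim follows from (K1) and (C2).
For the second, let $\tau$ be the trace.
Since $\tau_*[1]=1$, we have $R\neq0$ and $i=0$.
The kernel of $\tau_*$ is the torsion subgroup $\Q_{m_0}/\Z$, and its image is a group $\Q_{n'}\cong R$.
This group is $p$-divisible for each prime $p\mid m$, so $m\mid n'$.
The torsion subgroup is divisible and meets $\Z[1_A]$ trivially, so there is a retraction $r$ onto it with $r([1_A])=0$.
Then $(\tau_*,r)$ is an order isomorphism $K_0(A)\to K_0(\cE_{n',m_0,m_1})$ preserving the unit, and (C3) applies.
\end{proof}

\section{The flip map in KK-theory}
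\label{sec:Flip}

\begin{lemma}
\label{lem:KKflip}
Let $A$ and $B$ be separable C*-algebras.
\begin{enumerate}
\item If $A\sim B$, then some KK-equivalence from $A\otimes A$ to $B\otimes B$ intertwines $[\sigma_A]$ and $[\sigma_B]$.
\item If $[\sigma_A]=1$, then $[\sigma_{SA}]=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): If a $*$-homomorphism $\phi$ is a KK-equivalence, then so is $\phi\otimes\phi=(\phi\otimes\id)\circ(\id\otimes\phi)$, and this map intertwines the flips exactly.
In Cuntz's picture of KK-theory \cite{Cuntz}, every element of $KK(A,B)$ is given by a chain of $*$-homomorphisms
\[ A\longleftarrow qA\longrightarrow B\otimes\mathcal K\longleftarrow B \]
in which the outer two are KK-equivalences.
If the element is invertible, the middle map is a KK-equivalence too.
Now take the tensor square of each of the three maps.

(ii): The map $\sigma_S$ is induced by a reflection of the open square, so $[\sigma_S]=-1$ in $KK(S\otimes S,S\otimes S)\cong\Z$.
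After regrouping the factors, $\sigma_{SA}=\sigma_S\otimes\sigma_A$.
\end{proof}

There are two building blocks.
The first is $M_n$.
Its flip fixes the class of the unit, hence all of $K_*(M_n\otimes M_n)=\Q_{n^2}$, and so $[\sigma_{M_n}]=1$ by (K3).
The second is the mapping cone
\[ C_m:=\{f\in C([0,1],M_m)\mid f(0)\in\C1,\ f(1)=0\}. \]

\begin{lemma}
\label{lem:Cone}
Let $m$ be of infinite type.
Then $C_m\in\cN$, both $C_m$ and $C_m\otimes C_m$ have $K_0=0$ and $K_1\cong\Q_m/\Z$, and $[\sigma_{C_m}]=1$.
\end{lemma}

\begin{proof}
Write $C:=C_m$, and let $\epsilon$ be evaluation at $0$.
The extension
\[ 0\longrightarrow SM_m\longrightarrow C\stackrel{\epsilon}{\longrightarrow}\C\longrightarrow0 \]
shows that $C\in\cN$.
Its boundary map is, up to sign, the inclusion $\Z\to\Q_m$, which gives $K_*(C)$.

The group $\Q_m$ is torsion-free, and $(\Q_m/\Z)\otimes\Q_m=0$ because $m$ is of infinite type.
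By (K1), both $C\otimes SM_m$ and $C\otimes C\otimes SM_m$ have zero K-theory.
Tensoring the extension with $C$ and with $C\otimes C$, we find that applying $\epsilon$ to any one factor of $C^{\otimes2}$ or $C^{\otimes3}$ induces an isomorphism on K-theory.
In particular $K_*(C\otimes C)\cong K_*(C)$, and the maps
\[ \theta:=\epsilon\otimes\epsilon\otimes\id\colon C^{\otimes3}\to C,\qquad
\rho:=\id\otimes\id\otimes\epsilon\colon C^{\otimes3}\to C^{\otimes2} \]
induce isomorphisms on K-theory.
On elementary tensors one checks that
\[ \theta\circ(\sigma_C\otimes\id)=\theta\qquad\text{and}\qquad\rho\circ(\sigma_C\otimes\id)=\sigma_C\circ\rho. \]
The first identity gives $(\sigma_C\otimes\id)_*=\id$, and then the second gives $(\sigma_C)_*=\id$.
By (K3), $[\sigma_C]=1$.
\end{proof}

\section{Sufficient conditions}
\label{sec:Suff}

\begin{prop}
\label{prop:Signs}
Let $A\in\cN$ have admissible K-theory $R\oplus\Q_m/\Z$.
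\begin{enumerate}
\item $K_0(A\otimes A)\cong R\otimes R$ and $K_1(A\otimes A)\cong\Q_m/\Z$.
In particular, $K_*(A\otimes A)$ is admissible and well graded.
\item If $K_*(A)$ is well graded, then $[\sigma_A]=1$.
\item Otherwise, $\sigma_A$ acts nontrivially on $K_*(A\otimes A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $i,m_0,m_1$ as in \eqref{eq:Grading}.
Put $M:=M_n$ if $R=\Q_n$, and $M:=0$ if $R=0$.
By (K2) and Lemma \ref{lem:KKflip} (i), we may assume that $A=A_1\oplus A_2\oplus A_3$, where
\[ A_1:=S^iM,\qquad A_2:=C_{m_1},\qquad A_3:=SC_{m_0}. \]
The group $R$ is torsion-free and is $p$-divisible for each prime $p\mid m_0m_1$, and $m_0,m_1$ are coprime.
So for any two of the three groups $R$, $\Q_{m_1}/\Z$, $\Q_{m_0}/\Z$, both the tensor product and $\Tor$ vanish.
By (K1), $K_*(A_j\otimes A_k)=0$ for $j\neq k$.
Hence, by (K2), the inclusion
\[ (A_1\otimes A_1)\oplus(A_2\otimes A_2)\oplus(A_3\otimes A_3)\longrightarrow A\otimes A \]
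is a KK-equivalence.
It intertwines $\sigma_{A_1}\oplus\sigma_{A_2}\oplus\sigma_{A_3}$ with $\sigma_A$.
Section \ref{sec:Flip} and Bott periodicity give the following table.
\[ \begin{array}{c|ccc}
j&K_0(A_j\otimes A_j)&K_1(A_j\otimes A_j)&[\sigma_{A_j}]\\ \hline
1&R\otimes R&0&(-1)^i\\
2&0&\Q_{m_1}/\Z&1\\
3&0&\Q_{m_0}/\Z&-1
\end{array} \]
This proves (i).
If $i=0$ and $m_0=1$, then $A_3$ is contractible, and (ii) follows.
Otherwise the flip acts by $-1$ on a nonzero group which is torsion-free or divisible.
Such a group is not annihilated by $2$, which proves (iii).
\end{proof}

\begin{cor}
\label{cor:Suff}
If $A\in\cC$ and $K_*(A)$ is admissible and well graded, then $A$ has asymptotically inner flip.
\end{cor}

\begin{proof}
By Proposition \ref{prop:Signs}, $[\sigma_A]=1$.
Type (a) is trivial, and type (b) follows from (C2) applied to $A\otimes A$.
In type (c), Lemma \ref{lem:Models} gives $A\cong\cE_{n,1,m}$ for some $n$.
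If $n$ is finite then $A\cong M_n\otimes\cZ$, and $\cZ$ has asymptotically inner flip by \cite[Theorem 2.2]{DW}.
If $n$ is infinite, then Proposition \ref{prop:Signs} (i) and Lemma \ref{lem:Models} give $A\otimes A\cong\cE_{n',1,m}$ with $\Q_{n'}\cong\Q_{n^2}$.
Thus $n'$ is infinite, and by Remark \ref{rmk:Models} we may apply (C4).
\end{proof}

\section{Necessary conditions}
\label{sec:Nec}

It remains to prove the following.

\begin{thm}
\label{thm:Nec}
If $A\in\cN$ is unital and $A\otimes A$ has approximately inner flip, then $K_*(A)$ is admissible.
\end{thm}

We need two lemmas.
Recall that $\Tor$ is left exact in each variable.
Hence $\Tor(G,H)\neq0$ whenever $G$ and $H$ both have an element of the same prime order.

\begin{lemma}
\label{lem:Summands}
Let $B\in\cN$ be unital with approximately inner flip, and let $K_*(B)=G_1\oplus G_2\oplus G_3$ as graded groups.
Then $G_1\otimes G_2=0$ and $\Tor(G_1,G_2)=0$.
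In particular, $G_1$ and $G_2$ are not both nonzero $p$-groups for the same prime $p$.
\end{lemma}

\begin{proof}
By (K2), $B\sim B':=B_1\oplus B_2\oplus B_3$ with $B_j\in\cN$ and $K_*(B_j)\cong G_j$.
By Lemma \ref{lem:KKflip} (i), $\sigma_{B'}$ acts trivially on $K_*(B'\otimes B')$.
But it carries the summand $K_*(B_1\otimes B_2)$ onto the summand $K_*(B_2\otimes B_1)$, and these intersect trivially.
So $K_*(B_1\otimes B_2)=0$, and (K1) gives the result.
\end{proof}

The second lemma is Kulikov's (see \cite[Section 27]{Fuchs}); we include the short proof.

\begin{lemma}
\label{lem:Kulikov}
An abelian group $G$ with an element of prime order $p$ has a direct summand isomorphic to $\Z(p^\infty)$ or to $\Z/p^k\Z$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Suppose that some $x$ of order $p$ lies outside $p^kG$ for some $k$.
Take $k$ minimal and write $x=p^{k-1}y$.
Then $y$ has order $p^k$ both in $G$ and in $G/p^kG$.
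Since $\Z/p^k\Z$ is injective as a module over itself, there is a homomorphism $G\to\Z/p^k\Z$ sending $y$ to $1$.
So $\langle y\rangle$ is a summand.

Otherwise, let $P$ be the $p$-primary component of $G$.
If $y\in P$ has order $p^j>1$, then $p^{j-1}y=p^jz$ for some $z\in P$, and $y-pz$ has smaller order than $y$.
By induction $P=pP$.
So $P$ contains a copy of $\Z(p^\infty)$, which is divisible and hence a summand of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Nec}]
Put $B:=A\otimes A$ and $G:=K_*(A)$, and let $T$ be the torsion subgroup of $G$.

Let $\mathcal Q$ be the universal UHF algebra.
Then $B\otimes\mathcal Q$ has approximately inner flip, and by (K1) its K-theory is the graded rational vector space $(G\otimes\Q)^{\otimes2}$.
By Lemma \ref{lem:Summands}, this space has dimension at most one.
So $G/T$ is $0$ or is isomorphic to some $\Q_n$.

Now let $p$ be a prime such that $G$ has an element of order $p$.
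Applying Lemma \ref{lem:Kulikov} to $K_0(A)$ or $K_1(A)$, we write $G=H_1\oplus H_2$ as graded groups, where $H_1$ lies in one degree and is $\Z/p^k\Z$ or $\Z(p^\infty)$.
By (K2), $A\sim A_1\oplus A_2$ with $A_j\in\cN$ and $K_*(A_j)\cong H_j$.
Therefore
\[ K_*(B)\cong K_*(A_1\otimes A_1)\oplus K_*(A_1\otimes A_2)\oplus K_*(A_2\otimes A_1)\oplus K_*(A_2\otimes A_2). \]
The two middle terms are isomorphic, and are $p$-groups by (K1).
By Lemma \ref{lem:Summands} they vanish, and so
\begin{equation}
\label{eq:Mixed}
H_1\otimes H_2=0\qquad\text{and}\qquad\Tor(H_1,H_2)=0.
\end{equation}
If $H_1$ were cyclic, then $K_0(A_1\otimes A_1)\cong H_1\otimes H_1$ and $K_1(A_1\otimes A_1)\cong\Tor(H_1,H_1)$ would both be nonzero $p$-groups, contrary to Lemma \ref{lem:Summands}.
So $H_1\cong\Z(p^\infty)$.

By the second equation in \eqref{eq:Mixed}, $H_2$ has no element of order $p$.
Thus $H_1$ is the whole $p$-primary component of $G$.
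Since $G/T$ is a quotient of $H_2$, the first equation gives $\Z(p^\infty)\otimes(G/T)=0$.
When $G/T\cong\Q_n$, this forces $p^\infty\mid n$.
Indeed, otherwise the localization of $\Q_n$ at $p$ is isomorphic to $\Z_{(p)}$, and the tensor product is $\Z(p^\infty)$.

Let $m$ be the product of $p^\infty$ over all the primes just considered.
We have shown that $T\cong\Q_m/\Z$, and that $m\mid n$ if $G/T\cong\Q_n$.
As $T$ is divisible, $G\cong(G/T)\oplus T$, which is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The implications (ii) $\Rightarrow$ (i) $\Rightarrow$ (i$'$) and (ii$'$) $\Rightarrow$ (i$'$) are clear.
Note that under (iii) or (iii$'$), we have $A\in\cC$ by (C1).

(i$'$) $\Rightarrow$ (iii$'$):
By \cite[Propositions 2.7, 2.8 and 2.10]{ER}, $A\otimes A$ is simple and nuclear with at most one trace.
The same then holds for $A$: a proper ideal $I$ gives a proper ideal $I\otimes A$, a slice map is a conditional expectation onto $A\otimes1$, and distinct traces $\tau$ give distinct traces $\tau\otimes\tau$.
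So $A\in\cN$, and Theorem \ref{thm:Nec} applies.

(i) $\Rightarrow$ (iii):
We have just seen that (iii$'$) holds.
Since $\sigma_A$ acts trivially on K-theory, $K_*(A)$ is well graded by Proposition \ref{prop:Signs} (iii).

(iii) $\Rightarrow$ (ii) is Corollary \ref{cor:Suff}.

(iii$'$) $\Rightarrow$ (ii$'$):
The algebra $A\otimes A$ lies in $\cC$, and by Proposition \ref{prop:Signs} (i) it satisfies the hypothesis of Corollary \ref{cor:Suff}.

Finally, (iii) $\Rightarrow$ (iv) and (iii$'$) $\Rightarrow$ (iv$'$) follow from Lemma \ref{lem:Models}, matrix algebras being stably isomorphic to $\C$.
For the converses, the listed algebras satisfy (iii), respectively (iii$'$), by their definition and (K1).
These two conditions are invariant under stable isomorphism of unital C*-algebras.
\end{proof}

\end{document}
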